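\documentclass[a4paper]{amsart}

\usepackage{lmodern,mathtools,amssymb,enumerate,microtype}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\lra}{\longrightarrow}

\title{A short proof that the cohomology of Torelli groups is algebraic}
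\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kupers and Randal-Williams says that for $2n \geq 6$ and $g \geq 2$ the rational cohomology of the Torelli group of $\#^g S^n \times S^n$ consists of algebraic representations. We give a shorter proof, in which the equivariant analysis of the embedding calculus tower is replaced by a comparison of genus $g$ with genus $4g$ and the Whitehead lemma. We also supply an argument for $g=2$ and $n$ even, where extensions of algebraic representations need not split.
\end{abstract}

\maketitle

\section{Introduction}

Fix $2n \geq 6$ and write $W_g = \#^g S^n \times S^n$. The topological group $\Diff(W_g,D^{2n})$ of diffeomorphisms which are the identity near a disc acts on $H_n(W_g;\bZ)$ through a finite index subgroup $G'_g$ of $\GG(\bZ)$, where
\[\GG \coloneqq \begin{cases} \mathbf{Sp}_{2g} & \text{if $n$ is odd,} \\ \mathbf{O}_{g,g} & \text{if $n$ is even.}\end{cases}\]
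The \emph{Torelli group} $\Tor(W_g,D^{2n})$ is the kernel of this action, and conjugation makes the cohomology of its classifying space into a representation of $G'_g$. A representation of $G'_g$ over $\bQ$ is \emph{algebraic} if it is restricted from a finite-dimensional representation of the algebraic group $\GG$. We give a new proof of the main theorem of Kupers and Randal-Williams \cite{KRW}.

\begin{atheorem}\label{thm:main}
Let $2n \geq 6$ and $g \geq 2$. Then $H^i(B\Tor(W_g,D^{2n});\bQ)$ is an algebraic representation of $G'_g$ for every $i$.
\end{atheorem}

The proof in \cite{KRW} passes to self-embeddings using the delooped Weiss fibration sequence, and then follows the action of the mapping class group through every layer of the embedding calculus tower. Diffeomorphisms act there on both the source and the target of an embedding. This calls for a study of bundle maps, of an equivariant Federer spectral sequence, and of the cohomology of configuration spaces and of fat diagonals.

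We arrange instead that diffeomorphisms only ever act on the target. Write $V_g$ for a higher rational homotopy group of $\Diff(W_g,D^{2n})$. There are three steps.
\begin{enumerate}[\indent (i)]
\item The kernel and cokernel of the stabilisation map $V_g \to V_N$ are controlled by embeddings of the extra handles, on which diffeomorphisms of $W_g$ act by postcomposition. By multiple disjunction they are iterated extensions of algebraic representations.
\item The image of $V_g \to V_N$ is fixed by diffeomorphisms of the extra handles. With (i), this forces certain unipotent subgroups of the mapping class group to act unipotently on $V_N$.
\item On that image, $\gamma \in G'_g$ acts as $\gamma \oplus \gamma \oplus \gamma^{-1} \oplus \gamma^{-1} \in G'_{4g}$ does. By the Whitehead lemma this is a product of four unipotent matrices depending polynomially on $\gamma$ and a constant matrix, so it acts polynomially.
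\end{enumerate}
It follows that the cohomology of the Torelli group is an iterated extension of algebraic representations, and these extensions split by a vanishing theorem of Margulis. The other substantial results we quote for this are also used in \cite{KRW}: Kreck's description of the mapping class group, multiple disjunction, and finite generation of the homotopy groups of $\Diff_\partial(D^{2n})$.

\begin{remark}
The vanishing theorem fails for $\mr{O}_{2,2}(\bZ)$, and so does the closure of algebraic representations under extensions used in \cite[Theorem 2.2 (c)]{KRW}; see Remark \ref{rem:fail}. The case $g=2$ and $n$ even therefore needs an additional argument, in either approach. We give one in Section \ref{sec:exceptional}. It is the only place where we use the embedding calculus tower, and no action on the layers is needed.
\end{remark}

Several ingredients come from earlier work. The notion of a $gr$-algebraic representation and the passage from homotopy to cohomology (Lemma \ref{lem:serre} and Proposition \ref{prop:cohomology}) follow \cite{KRW}. The induction in Proposition \ref{prop:emb} is the one used by Goodwillie and Weiss to prove \cite[Theorem 2.3]{GW}. The closest precedents for (ii) concern surfaces: Minahan and Putman \cite{MP} prove algebraicity by comparing genera and restricting to products of block subgroups, and Gaifullin \cite{Gai} deduces it from the unipotence of transvections. See also Harman \cite{Har} for $\mr{SL}_n(\bZ)$. Section \ref{sec:exceptional} is in the spirit of Margulis' superrigidity theorem for commensurators. We do not treat the results of \cite{KRW} on nilpotence and on tangential structures.

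\tableofcontents

\section{Algebraic representations}

We begin by fixing notation and describing the class of representations which will be carried through exact sequences.

\subsection{The mapping class group}

Let $W_{g,1}$ be the complement of an open disc in $W_g$. We identify $\Diff(W_g,D^{2n})$ with the group $\cD_g \coloneqq \Diff_\partial(W_{g,1})$ of diffeomorphisms which are the identity near the boundary. We write $\cD_g^\circ$ for its identity component and $\Gamma_g \coloneqq \pi_0(\cD_g)$.

The lattice $H(g) \coloneqq H_n(W_{g,1};\bZ)$ has a hyperbolic basis $a_1,b_1,\ldots,a_g,b_g$ for the intersection form $\lambda$, with $\lambda(a_i,b_j) = \delta_{ij}$. If $n$ is odd and not $3$ or $7$, let $q \colon H(g) \to \bZ/2$ be the quadratic refinement of $\lambda$ which vanishes on this basis. Otherwise put $q=0$. The following is due to Kreck \cite[Theorem 2]{Kre}.

\begin{theorem}[Kreck]\label{thm:kreck}
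The image $G'_g$ of $\Gamma_g \to \mr{GL}(H(g))$ consists of all automorphisms preserving $\lambda$ and $q$. The kernel $I_g$ is an extension
\[1 \lra \Theta_{2n+1} \lra I_g \overset{\chi}\lra H(g) \otimes S \lra 1.\]
Here $\Theta_{2n+1}$ is a finite group of mapping classes supported in a disc, and $S$ is the image of $\pi_n(SO(n))$ in $\pi_n(SO(n+1))$, which is finitely generated, and finite if $n$ is even.
\end{theorem}

We have used $\lambda$ to identify $H(g)$ with its dual. The map $\chi$ records the derivative of a diffeomorphism along embedded $n$-spheres which it fixes. It is thus $\Gamma_g$-equivariant and compatible with boundary connected sums.

\subsection{$gr$-algebraic representations}

Let $g \geq 2$. By the Borel density theorem \cite{Bor60}, and because it meets every component, $G'_g$ is Zariski dense in $\GG$. Hence a finite-dimensional representation $\rho$ of $G'_g$ is algebraic if and only if the entries of $\rho(\gamma)$ are polynomials in the entries of $\gamma$. Algebraic representations are therefore closed under subquotients, sums, tensor products and duals. Unipotent elements of $G'_g$ act on them unipotently.

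\begin{definition}
A representation of $\Gamma_g$ over $\bQ$ is \emph{$gr$-algebraic} if it has a finite filtration whose quotients are pulled back from algebraic representations of $G'_g$. We also allow $g=0$, in which case the quotients are just finite-dimensional trivial representations.
\end{definition}

This class is closed under subquotients, extensions, tensor products and duals.

\begin{lemma}\label{lem:serre}
Let $X$ be a simply-connected space with a based action of $\cD_g$. Then all $\pi_i(X) \otimes \bQ$ are $gr$-algebraic if and only if all $H_i(X;\bQ)$ are.
\end{lemma}

\begin{proof}
By the Milnor--Moore theorem \cite[Appendix]{MM} and the Poincar\'e--Birkhoff--Witt theorem, $H_*(\Omega X;\bQ)$ is naturally isomorphic, as a graded vector space, to the graded symmetric algebra on $\pi_*(\Omega X) \otimes \bQ$. So the first condition holds if and only if all $H_i(\Omega X;\bQ)$ are $gr$-algebraic. Consider the Serre spectral sequence
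\[E^2_{s,t} = H_s(X;\bQ) \otimes H_t(\Omega X;\bQ) \Longrightarrow H_{s+t}(\ast;\bQ).\]
For $i>0$, the group $E^2_{i,0}$ has a finite filtration by subquotients of terms with $s<i$, and $E^2_{0,i}$ has one by subquotients of terms with $t<i$. Both implications follow by induction on $i$.
\end{proof}

\section{Spaces of embeddings}\label{sec:emb}

The goal of this section is Corollary \ref{cor:stab}, which is step (i) of the introduction. Let $g=0$ or $g \geq 2$, let $N \geq g$, and put $W \coloneqq W_{N,1} = W_{g,1} \natural W_{N-g,1}$. Shrinking the two summands into the interior and extending by the identity gives a homomorphism $\cD_g \times \cD_{N-g} \to \cD_N$.

\subsection{Multiple disjunction}

We consider compact codimension zero submanifolds $P \subset W$ containing a collar on $\partial W$. Such a $P$ has \emph{handle dimension $\leq p$} if it is obtained from this collar by attaching handles of index $\leq p$. Let $\Emb_\partial(P,W)$ be the space of embeddings which are the identity near $\partial W$, based at the inclusion. We use the following case of \cite[Theorem C]{GK}.

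\begin{theorem}[Goodwillie--Klein]\label{thm:gk}
Suppose that $P$ is obtained from a smaller such submanifold by attaching disjoint pieces $Q_1,\ldots,Q_r$, with $r \geq 2$, each a disjoint union of $p$-handles. For $T \subset \{1,\ldots,r\}$ let $P_T$ be the closure of $P \setminus \bigcup_{j \in T} Q_j$. Then the map
\[\Emb_\partial(P,W) \lra \underset{T \neq \varnothing}{\mr{holim}}\ \Emb_\partial(P_T,W)\]
is $(3-2n+r(2n-p-2))$-connected.
\end{theorem}

To allow for non-abelian fundamental groups, call a group with $\Gamma_g$-action \emph{good} if it has a finite subnormal series of invariant subgroups, whose quotients are abelian and have $gr$-algebraic rationalisations. This property passes to invariant subgroups, quotients and extensions. Call a space with a based $\cD_g$-action \emph{good} if its homotopy groups $\pi_i$ are good for all $i \geq 1$. By the long exact sequences of homotopy groups, the total space of an equivariant fibration with good base and fibre is good, and so is a homotopy pullback of good spaces.

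\begin{proposition}\label{prop:emb}
If $P \subset W \setminus \mr{int}(W_{g,1})$ has handle dimension $\leq n$, then $\Emb_\partial(P,W)$ is good for the action of $\cD_g$ by postcomposition.
\end{proposition}

\begin{proof}
We use induction on the handle dimension $p$. If $p=0$ then $P$ is the disjoint union of a collar and $m$ discs. Taking derivatives at their centres gives an equivariant equivalence from $\Emb_\partial(P,W)$ to the space of $m$ distinct framed points in $\mr{int}(W)$. Forgetting the frames is a fibration whose fibre $\mr{GL}_{2n}(\bR)^m$ has trivial action. Forgetting the points one at a time gives fibrations whose fibres are $\mr{int}(W)$ with some of the centres removed. These are simply-connected, and their homology is the sum of $H(g)$ and a finitely generated trivial module, so they are good by Lemma \ref{lem:serre}.

Now let $0<p \leq n$. Choose $r$ parallel cocores in each $p$-handle of $P$, and let $Q_j$ be a thickening of the union of the $j$th ones. Removing $s \geq 1$ thickened cocores from a $p$-handle leaves a collar on its attaching region together with $s-1$ handles of index $p-1$. So $P_T$ has handle dimension $\leq p-1$ for $T \neq \varnothing$, and $\Emb_\partial(P_T,W)$ is good by induction. The homotopy limit in Theorem \ref{thm:gk} is an iterated homotopy pullback of these spaces, so it is good too. The map to it is equivariant. As $2n-p-2 \geq 1$, it is an isomorphism on any given $\pi_i$ once $r$ is large.
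\end{proof}

\subsection{The stabilisation map}

Fix $i \geq 1$ and write $V_g \coloneqq \pi_i(\cD_g) \otimes \bQ$, on which $\Gamma_g$ acts by conjugation.

\begin{corollary}\label{cor:stab}
The map $V_g \to V_N$ has the following properties.
\begin{enumerate}[\indent (a)]
\item Its kernel and cokernel are $gr$-algebraic representations of $\Gamma_g$.
\item Its image is fixed pointwise by $\Gamma_{N-g}$.
\end{enumerate}
Furthermore, $V_N$ is finite-dimensional for every $N$.
\end{corollary}

\begin{proof}
The submanifold $P = W \setminus \mr{int}(W_{g,1})$ is a collar with $2(N-g)$ handles of index $n$. By isotopy extension there is a fibration sequence
\[\cD_g \lra \cD_N \lra \Emb_\partial(P,W).\]
As $\cD_g$ fixes $P$ pointwise, this is equivariant when $\cD_g$ acts by conjugation on the first two terms and by postcomposition on the third. So (a) follows from Proposition \ref{prop:emb}. Part (b) holds because diffeomorphisms with disjoint supports commute. Finally, the homotopy groups of $\cD_0 = \Diff_\partial(D^{2n})$ are finitely generated \cite[Theorem A]{Kup}, so the last claim follows from (a) with $g=0$.
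\end{proof}

\section{The homotopy groups of diffeomorphisms}

In this section we deduce from Corollary \ref{cor:stab} and Theorem \ref{thm:kreck} that $V_g$ is $gr$-algebraic. The argument is linear algebra.

\subsection{Unipotence}

By a \emph{Lagrangian} we mean a summand $\Lambda$ in a splitting $H(N) = \Lambda \oplus \Lambda^\vee$ such that $\lambda$ and $q$ vanish on both summands. Then $\lambda$ identifies $\Lambda^\vee$ with the dual of $\Lambda$, and choosing dual bases shows that $G'_N$ acts transitively on such splittings. A splitting determines a homomorphism
\[h \colon \mr{GL}(\Lambda) \lra G'_N, \qquad h(\kappa) = \kappa \oplus (\kappa^\vee)^{-1}.\]

Let $R(\Lambda) \leq G'_N$ be the subgroup fixing $\Lambda$ pointwise. Its elements differ from the identity by a map $\Lambda^\vee \to \Lambda$, that is, by a tensor in $\Lambda \otimes \Lambda$. This identifies $R(\Lambda)$ with the additive group of \emph{admissible} tensors: those which are antisymmetric if $n$ is even, symmetric if $n=3,7$, and symmetric with even diagonal otherwise. Conjugation by $h(\kappa)$ acts on them as $\kappa \otimes \kappa$.

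\begin{proposition}\label{prop:unipotent}
For $N \geq 8$ the $\Gamma_N$-representation $V_N$ has a finite filtration with the following properties. The group $I_N$ acts trivially on the associated graded $\overline{V}_N$, and each $R(\Lambda)$ acts unipotently on $\overline{V}_N$.
\end{proposition}

\begin{proof}
Let $m = \dim V_N$, and suppose that $\sigma \in \Gamma_2$ acts unipotently on $H(2)$. By Corollary \ref{cor:stab} (a), $\sigma$ acts unipotently on the cokernel of $V_2 \to V_N$, so $(\sigma-1)^m$ takes values in the image of $V_2$. By part (b) we get
\begin{equation}\label{eq:disjoint}
(\tau-1)(\sigma-1)^m = 0 \text{ on } V_N \qquad \text{for all } \tau \in \Gamma_{N-2}.
\end{equation}

Take $\Lambda = \langle a_1,\ldots,a_N \rangle$. Let $e_0,e_1,e_2,e_3 \colon \bZ^2 \to \Lambda$ be the inclusions of $\langle a_1,a_2 \rangle, \ldots, \langle a_7,a_8 \rangle$, and for $T \subset \{1,2,3\}$ put $f_T \coloneqq e_0 + \sum_{j \in T} e_j$. Let $z$ be either an element of $\bZ^2 \otimes S$ or an admissible tensor in $\bZ^2 \otimes \bZ^2$. Put $z_T \coloneqq (f_T)_* z$, which lies in $\Lambda \otimes S \subset I_N/\Theta_{2n+1}$ in the first case and in $R(\Lambda)$ in the second. The function $f \mapsto f_*z$ is polynomial of degree $\leq 2$, so its third differences vanish:
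\[\sum_{T \subset \{1,2,3\}} (-1)^{|T|} z_T = 0.\]
Thus $z_\varnothing$ lies in the subgroup generated by the $z_T$ with $T \neq \varnothing$.

For such a $T$ there is a $\kappa \in \mr{GL}(\Lambda)$ with $\kappa e_0 = e_0$ and $\kappa e_1 = f_T$. Conjugation by $h(\kappa)$ takes the pair $((e_0)_*z,(e_1)_*z)$ to $(z_\varnothing,z_T)$. By Theorem \ref{thm:kreck} the first pair lifts to a pair $(\sigma,\tau)$ as in \eqref{eq:disjoint}. Now consider a subquotient of the $\Gamma_N$-representation $V_N$ on which $\Theta_{2n+1}$ (in the first case) or $I_N$ (in the second) acts trivially. There each $z_T$ with $T \neq \varnothing$ fixes the image of $(z_\varnothing-1)^m$ pointwise. Hence so does $z_\varnothing$, that is,
\begin{equation}\label{eq:unip}
(z_\varnothing - 1)^{m+1} = 0.
\end{equation}

We apply this twice. The group $\Theta_{2n+1}$ acts trivially on $V_N$, because its elements can be supported in a collar on the boundary. The abelian group $I_N/\Theta_{2n+1} = H(N) \otimes S$ is generated by conjugates of elements $z_\varnothing$ of the first kind, so by \eqref{eq:unip} it acts unipotently on $V_N$. The powers of its augmentation ideal then give a finite $\Gamma_N$-invariant filtration of $V_N$, with $I_N$ acting trivially on $\overline{V}_N$. The abelian group $R(\Lambda)$ is generated by conjugates of elements $z_\varnothing$ of the second kind, so by \eqref{eq:unip} it acts unipotently on $\overline{V}_N$. All other Lagrangians are translates of $\Lambda$.
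\end{proof}

\subsection{The Whitehead lemma}

We call a matrix-valued function of $\gamma \in G'_g$ \emph{polynomial} if its entries are polynomials in those of $\gamma$. For example $\gamma^{-1}$ is polynomial, being the adjoint of $\gamma$.

\begin{lemma}\label{lem:whitehead}
There are Lagrangians $\Lambda,\Lambda',\Lambda''$ in $H(4g) = H(g) \oplus H(3g)$, an element $w \in G'_{4g}$, and polynomial functions $r$, $u$, $v$ from $G'_g$ to $R(\Lambda)$, $R(\Lambda')$, $R(\Lambda'')$ respectively, such that
\[\delta(\gamma) \coloneqq r(\gamma)\,u(\gamma)\,v(\gamma)\,u(\gamma)\,w\]
has the form $\gamma \oplus \gamma'$ with $\gamma' \in G'_{3g}$.
\end{lemma}

\begin{proof}
Write $H = H(g)$, and $H^-$ for the same group with the forms $-\lambda$ and $q$. It is isomorphic to $H$, by changing the signs of the $b_i$. Let $\Delta \subset H \oplus H^-$ be the diagonal, and let $\Delta^\vee$ be spanned by the $(a_i,0)$ and $(0,b_i)$. These are complementary, and both forms vanish on each. We may therefore write
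\[H(4g) = (H \oplus H^-) \oplus (H \oplus H^-) = (\Delta_1 \oplus \Delta_1^\vee) \oplus (\Delta_2 \oplus \Delta_2^\vee),\]
where the first copy of $H$ is the given one. Put
\[\Lambda = \Delta_1 \oplus \Delta_2, \qquad \Lambda' = \Delta_1 \oplus \Delta_2^\vee, \qquad \Lambda'' = \Delta_1^\vee \oplus \Delta_2.\]
The element $\delta(\gamma) = \gamma \oplus \gamma \oplus \gamma^{-1} \oplus \gamma^{-1}$ of $G'_{4g}$ preserves $\Lambda \cong H \oplus H$, and acts on it by
\[\kappa(\gamma) \coloneqq \begin{bmatrix} \gamma & 0 \\ 0 & \gamma^{-1} \end{bmatrix} = \begin{bmatrix} 1 & \gamma \\ 0 & 1 \end{bmatrix} \begin{bmatrix} 1 & 0 \\ -\gamma^{-1} & 1 \end{bmatrix} \begin{bmatrix} 1 & \gamma \\ 0 & 1 \end{bmatrix} \begin{bmatrix} 0 & -1 \\ 1 & 0 \end{bmatrix}.\]
This factorisation is the Whitehead lemma. So $r(\gamma) \coloneqq \delta(\gamma)h(\kappa(\gamma))^{-1}$ lies in $R(\Lambda)$. Let $u(\gamma)$, $v(\gamma)$ and $w$ be the images under $h$ of the first, second and fourth factors. Then $u(\gamma)$ fixes $\Lambda'$ pointwise, $v(\gamma)$ fixes $\Lambda''$ pointwise, and $r$, $u$, $v$ are polynomial.
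\end{proof}

\subsection{Algebraicity of the homotopy groups}

\begin{theorem}\label{thm:homotopy}
For $g \geq 2$ and $i \geq 1$ the $\Gamma_g$-representation $V_g = \pi_i(\cD_g) \otimes \bQ$ is $gr$-algebraic.
\end{theorem}

\begin{proof}
Let $N = 4g$. By Corollary \ref{cor:stab} (a) it suffices to treat the image $U$ of $V_g \to V_N$. Intersect $U$ with the filtration of Proposition \ref{prop:unipotent}. The associated graded $\overline{U} \subset \overline{V}_N$ is a $G'_g$-subrepresentation, and by Corollary \ref{cor:stab} (b) it is fixed pointwise by $G'_{3g}$. Hence $\gamma \in G'_g$ acts on $\overline{U}$ as $\delta(\gamma)$ does.

Let $\rho$ be the action of $G'_N$ on $\overline{V}_N$. If $t_1,\ldots,t_l$ is a basis of one of the free abelian groups $R(\Lambda)$, then by unipotence
\[\rho(t_1^{c_1} \cdots t_l^{c_l}) = \exp\Big(\sum_j c_j \log \rho(t_j)\Big)\]
is polynomial in the $c_j$. These are in turn affine functions of the matrix entries of $t_1^{c_1} \cdots t_l^{c_l}$. By Lemma \ref{lem:whitehead} the function $\gamma \mapsto \rho(\delta(\gamma))$ is therefore polynomial, so $\overline{U}$ is algebraic.
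\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to pass from homotopy groups to cohomology, and to split the resulting extensions.

\begin{proposition}\label{prop:cohomology}
For $g \geq 2$ the representations $H_i(B\cD_g^\circ;\bQ)$ and $H^i(B\Tor(W_g,D^{2n});\bQ)$ are $gr$-algebraic.
\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{thm:homotopy} and Lemma \ref{lem:serre}. For the second we use the Serre spectral sequence
\[E^2_{s,t} = H_s(I_g;H_t(B\cD_g^\circ;\bQ)) \Longrightarrow H_{s+t}(B\Tor(W_g,D^{2n});\bQ),\]
on which $\Gamma_g$ acts by conjugation. The coefficient module has a finite filtration with algebraic quotients $A$, and $I_g$ acts trivially on these. By Theorem \ref{thm:kreck},
\[H_s(I_g;A) \cong {\textstyle\bigwedge^s}(H(g) \otimes S \otimes \bQ) \otimes A,\]
which is algebraic. By the long exact sequences in the coefficients each $E^2_{s,t}$ is $gr$-algebraic. Hence so are the abutment and its dual.
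\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, unless $g=2$ and $n$ is even]
Margulis proved that $H^1(\Gamma;A)=0$ for every finite-dimensional real representation $A$ of an irreducible lattice $\Gamma$ in a connected semisimple Lie group with finite centre, no compact factors, and real rank $\geq 2$ \cite{Mar} (see \cite[Theorem 1]{Sta} for this formulation). In the present cases $\GG(\bR)$ has simple Lie algebra and real rank $g \geq 2$, so this applies to a finite index subgroup of $G'_g$. By transfer,
\[\mr{Ext}^1_{G'_g}(A,B) = H^1(G'_g;A^\vee \otimes B) = 0\]
for all algebraic $A$ and $B$. The filtration of $H^i(B\Tor(W_g,D^{2n});\bQ)$ given by Proposition \ref{prop:cohomology} therefore splits.
\end{proof}

\section{The case $g=2$ and $n$ even}\label{sec:exceptional}

In this section $n$ is even, $W = W_{2,1}$, and $G \coloneqq G'_2 = \mr{O}_{2,2}(\bZ)$. We will split the filtration of Proposition \ref{prop:cohomology} by showing that the cohomology has a symmetry which comes from $\mr{O}_{2,2}(\bQ)$ rather than from $G$.

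\begin{remark}\label{rem:fail}
Some such input is necessary. There is a morphism $\mathbf{SO}_{2,2} \to \mathbf{PGL}_2$ which is onto on integral points. By the Eichler--Shimura isomorphism, the cusp form of weight $12$ gives a non-zero class in $H^1(\mr{PGL}_2(\bZ);A)$, for $A$ the irreducible algebraic representation of dimension $11$. Inflating to $\mr{SO}_{2,2}(\bZ)$ and inducing to $G$ gives a non-split extension of algebraic representations. It is not algebraic, as $\GG$ is reductive.
\end{remark}

\subsection{Sublattices of finite index}

We use the following form of embedding calculus, from \cite[Theorem 9.2, \S 10]{Wei} and \cite[\S 5]{GW}.

\begin{theorem}[Goodwillie--Klein--Weiss]\label{thm:calculus}
Let $K \subset W$ have handle dimension $\leq 2n-3$. There is a tower $\Emb_\partial(K,W) \to \cdots \to T_2 \to T_1$, natural for postcomposition with diffeomorphisms, with the following properties.
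\begin{enumerate}[\indent (a)]
\item The connectivity of $\Emb_\partial(K,W) \to T_k$ tends to infinity with $k$.
\item $T_1$ is the space of bundle maps $TK \to TW$ which are the identity near $\partial W$.
\item Let $k \geq 2$, and let $\nabla \subset K^k$ consist of the tuples in which two points agree or some point lies in $\partial W$. The homotopy fibre $L_k$ of $T_k \to T_{k-1}$ over the inclusion is equivalent to the space of those sections of a fibration over $(K^k \setminus \nabla)/\fS_k$ which agree with a given section near $\nabla$. The fibre $F_k$ of this fibration is the total homotopy fibre of the cube $J \mapsto \Emb(J,W)$, for $J \subset \{1,\ldots,k\}$.
\end{enumerate}
\end{theorem}

The space $F_k$ is simply-connected by \cite[Theorem B]{GK}. Its homotopy groups are finitely generated, as those of the configuration spaces $\Emb(J,W)$ are.

\begin{proposition}\label{prop:isogeny}
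Let $M \subset \mr{int}(W)$ be obtained from a $2n$-disc by attaching $n$-handles, and suppose that $H_n(M;\bQ) \to H_n(W;\bQ)$ is an isomorphism. Then $\pi_i(\Diff_\partial(M)) \to \pi_i(\cD_2)$ is a rational isomorphism for $i \geq 1$, and has image of finite index for $i=0$.
\end{proposition}

\begin{proof}
Let $K = W \setminus \mr{int}(M)$. By general position $K$ and $\partial M$ are simply-connected, and $H_*(K,\partial M;\bZ) = H_*(W,M;\bZ)$ is a finite group concentrated in degree $n$. So $(K,\partial M)$ is $(n-1)$-connected, and by handle trading \cite[Theorem 3]{Wal71} $K$ has handle dimension $\leq n$ relative to $\partial W$. By Lefschetz duality the pointed space $X = K/\partial W$ is rationally acyclic.

We claim that $\pi_i(T_1)$ and $\pi_i(L_k)$ are finite for all $i \geq 0$. As $W$ is parallelisable, $T_1$ is the space of based maps from $X$ to the simple space $W \times \mr{GL}^+_{2n}(\bR)$, so for $T_1$ the claim follows by obstruction theory.

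For $L_k$, observe that $K^k/\nabla$ is the quotient of $X^{\wedge k}$ by its fat diagonal. The latter is a finite union of diagonals, all of whose intersections are of the form $X^{\wedge j}$ with $j \geq 1$. So $H^*(K^k,\nabla;\bQ)=0$ by the K\"unneth and Mayer--Vietoris theorems. Remove from $K^k$ an open invariant regular neighbourhood of $\nabla$, leaving a finite free $\fS_k$-complex $B$ with frontier $B_0$. Then $L_k$ is the space of sections over $B/\fS_k$ relative to $B_0/\fS_k$. The complex $B$ is simply-connected, being equivalent to the space of ordered configurations in $K$, and $H^*(B,B_0;\bQ)=0$ by excision. By transfer the finitely generated groups $H^s(B/\fS_k,B_0/\fS_k;\pi_t(F_k))$, with local coefficients, are finite. The claim again follows by obstruction theory.

By induction on $k$, the groups $\pi_i(T_k)$ based at the inclusion are finite for $i \geq 1$. The $\Gamma_2$-orbit of the inclusion in $\pi_0(T_k)$ is also finite, since it maps to the orbit in $\pi_0(T_{k-1})$ with fibres of cardinality at most $|\pi_0(L_k)|$. By Theorem \ref{thm:calculus} (a) both statements hold for $\Emb_\partial(K,W)$. The fibration sequence $\Diff_\partial(M) \to \cD_2 \to \Emb_\partial(K,W)$ now gives the result.
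\end{proof}

Let $V \coloneqq H_i(B\cD_2^\circ;\bQ)$, which is $gr$-algebraic by Proposition \ref{prop:cohomology}. The group $I_2$ is finite, as $n$ is even, and acts unipotently on $V$, so it acts trivially. Thus $V \cong H_i(B\Tor(W_2,D^{2n});\bQ)$ by transfer, and we write $\rho$ for the action of $G$ on $V$. Let $d \in \mr{O}_{2,2}(\bQ)$ fix $a_2$ and $b_2$, and satisfy $d(a_1) = 2a_1$ and $d(b_1) = \tfrac{1}{2}b_1$.

\begin{corollary}\label{cor:D}
There is an automorphism $D$ of $V$ such that $D\rho(\gamma)D^{-1} = \rho(d\gamma d^{-1})$ for all $\gamma$ in some finite index subgroup of $G$.
\end{corollary}

\begin{proof}
Since $S^n \times D^n \subset D^{2n}$, there is an embedding of $W \natural (S^n \times D^n)$ into $\mr{int}(W)$ which is the identity on $H(2)$ and kills the class $c$ of the new sphere. Slide the $n$-handles of its domain until they represent the basis $2a_1+c,b_1,a_2,b_2,a_1$, and omit the last one. This gives an $M \subset W$ as in Proposition \ref{prop:isogeny}, with $H_n(M;\bZ) = \langle 2a_1,b_1,a_2,b_2 \rangle$.

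Let $\iota$ be the isometry of this lattice exchanging $2a_1$ with $b_1$ and fixing $a_2$ and $b_2$. By a theorem of Wall \cite[Lemma 10]{Wal63}, an isometry of the middle homology of such a handlebody which preserves the normal bundles of embedded spheres is induced by a diffeomorphism, not necessarily fixing the boundary. Here the normal bundles are stably trivial and $n$ is even, so they are determined by self-intersection numbers. Thus $\iota$ is induced by a diffeomorphism $f$ of $M$.

By Proposition \ref{prop:isogeny} we may identify $V$ with the $i$th rational homology of the classifying space of the identity component of $\Diff_\partial(M)$. Conjugation by $f$ then gives an automorphism $D'$ of $V$. It satisfies $D'\rho(\gamma)D'^{-1} = \rho(\iota\gamma\iota^{-1})$ for all $\gamma$ in the image of $\Diff_\partial(M) \to G$, which has finite index. Finally $d = \iota s$, where $s \in G$ exchanges $a_1$ with $b_1$, so we may take $D = D'\rho(s)$.
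\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}

Let $\mr{SL}_2(\bZ) \leq \mr{GL}(\langle a_1,a_2 \rangle)$ be embedded in $G$ by $h$. It is generated by $x = \left[\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right]$ and $y = \left[\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right]$, and these act unipotently on the $gr$-algebraic representation $V$. Put $X = \log\rho(x)$ and $Y = \log\rho(y)$. We have $dxd^{-1} = x^2$ and $dy^2d^{-1} = y$, so applying Corollary \ref{cor:D} to suitable powers of $x$ and $y$ gives
\[DXD^{-1} = 2X, \qquad DYD^{-1} = \tfrac{1}{2}Y.\]
Taking logarithms in the relation $xy^{-1}x^{-1} = yxy^{-1}$ gives
\[-\sum_{j \geq 0} \frac{(\mr{ad}\,X)^j Y}{j!} = \sum_{j \geq 0} \frac{(\mr{ad}\,Y)^j X}{j!}.\]
Conjugation by $D$ multiplies the $j$th term on the left by $2^{j-1}$, and the $j$th term on the right by $2^{1-j}$. Comparing the components of eigenvalue $2$, and those of eigenvalue $\tfrac{1}{2}$, we find
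\[[[X,Y],X] = 2X, \qquad [[X,Y],Y] = -2Y.\]
So $X$ and $Y$ define a representation of $\mathfrak{sl}_2$. It integrates to a representation of $\mathbf{SL}_2$ which agrees with $\rho$ on $x$ and $y$, and hence on $\mr{SL}_2(\bZ)$.

The same then holds for the conjugate of this subgroup by the element of $G$ exchanging $a_2$ with $b_2$. The two subgroups commute, and come from the two factors in the isogeny $\mathbf{SL}_2 \times \mathbf{SL}_2 \to \mathbf{SO}_{2,2}$, so together they generate a finite index subgroup of $G$ \cite[\S 8]{Bor69}. Its action on $V$ extends to a representation of $\mathbf{SL}_2 \times \mathbf{SL}_2$, so by Zariski density it is semisimple. By averaging, $V$ is semisimple as a representation of $G$. Being $gr$-algebraic, it is a direct sum of algebraic representations, and so is its dual $H^i(B\Tor(W_2,D^{2n});\bQ)$. \qed

\begin{thebibliography}{KRW20}

\bibitem[Bor60]{Bor60} A.~Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. (2) \textbf{72} (1960), 179--188.

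\bibitem[Bor69]{Bor69} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[Gai26]{Gai} A.~A. Gaifullin, \emph{Finite generation, algebraicity, and representation stability for homology of Torelli groups}, arXiv:2606.13517.

\bibitem[GK15]{GK} T.~G. Goodwillie and J.~R. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015), 651--674.

\bibitem[GW99]{GW} T.~G. Goodwillie and M.~Weiss, \emph{Embeddings from the point of view of immersion theory: Part II}, Geom. Topol. \textbf{3} (1999), 103--118.

\bibitem[Har19]{Har} N.~Harman, \emph{Effective and infinite-rank superrigidity in the context of representation stability}, arXiv:1902.05603.

\bibitem[Kre79]{Kre} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math., vol. 763, Springer, 1979, 643--663.

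\bibitem[Kup19]{Kup} A.~Kupers, \emph{Some finiteness results for groups of automorphisms of manifolds}, Geom. Topol. \textbf{23} (2019), 2277--2333.

\bibitem[KRW20]{KRW} A.~Kupers and O.~Randal-Williams, \emph{The cohomology of Torelli groups is algebraic}, Forum Math. Sigma \textbf{8} (2020), e64; arXiv:1908.04724.

\bibitem[Mar91]{Mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, Berlin, 1991.

\bibitem[MM65]{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem[MP25]{MP} D.~Minahan and A.~Putman, \emph{The second rational homology of the Torelli group}, arXiv:2504.00211.

\bibitem[Sta02]{Sta} A.~N. Starkov, \emph{Vanishing of the first cohomologies for lattices in Lie groups}, J. Lie Theory \textbf{12} (2002), 449--460.

\bibitem[Wal63]{Wal63} C.~T.~C. Wall, \emph{Classification problems in differential topology. II. Diffeomorphisms of handlebodies}, Topology \textbf{2} (1963), 263--272.

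\bibitem[Wal71]{Wal71} C.~T.~C. Wall, \emph{Geometrical connectivity. I}, J. London Math. Soc. (2) \textbf{3} (1971), 597--604.

\bibitem[Wei99]{Wei} M.~Weiss, \emph{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. \textbf{3} (1999), 67--101.

\end{thebibliography}

\end{document}
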